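# Asymptotic advantages of indefinite causal orders for quantum metrology with correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strategies with indefinite causal order form a strict hierarchy for parameter estimation with a few channel uses. For independent uses of a finite-dimensional channel, this hierarchy is now known to collapse asymptotically. We show that classical noise correlations within finite blocks of uses restore it, with unbounded gaps. We first determine the exact leading term of the quantum Fisher information for each class of strategies, given $n$ independent blocks that may be interleaved arbitrarily. We then exhibit a qubit phase-estimation problem, with noise correlated only in pairs, in which the quantum switch attains Fisher information of order $n^2$, while every circuit with a fixed or classically controlled order is limited to order $n$. Quantum circuits with quantum control of causal order can in turn exceed the Heisenberg coefficient of all causal superpositions by an arbitrarily large factor, and general processes can exceed theirs in the same way. We prove that these last two gaps can never be gaps in scaling.

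## I. Introduction

The process matrix formalism [1] describes ways of combining quantum operations that fit no definite causal order, the best-known being the quantum switch [2]. To decide whether such processes help in metrology, one must compare them with the best causally ordered strategy. Liu *et al.* [3] made this comparison by optimizing the quantum Fisher information (QFI) over whole classes of strategies. Mothe, Branciard and Abbott [4] extended it to circuits with classical or quantum control of causal order (QC-CCs and QC-QCs) [5]. For three channel uses they found numerically that QC-QCs outperform causal superpositions, by up to about 1.3% in their tabulated example, and they asked whether QC-QCs could have an asymptotic advantage.

For independent uses of one channel the answer is negative. Building on Refs. [6,7], Wei, Li and Pang [8] proved that even general processes have the same leading QFI as parallel strategies. They name non-Markovian metrology among the settings that their result leaves open.

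Here we keep the task, the figure of merit and the classes of Ref. [4], and we allow the noise to be correlated within blocks of $m$ uses. We obtain the leading QFI of every class for $n$ such blocks. The case $m=1$ gives back the asymptotic result of Ref. [8]. For $m>1$, each of the four strict inequalities found in Ref. [4] can be turned into an unbounded asymptotic separation:

| Classes compared | Block | QFI of weaker class | QFI of stronger class |
|---|---|---|---|
| parallel, fixed order | 2 slots | $\le n$ | $n^2$ |
| QC-CC, causal superposition | 2 qubit slots | $\le 34n$ | $\ge 4n^2/9$ |
| causal superposition or purified QC-CC, QC-QC | 3 slots, dimension $\le d$ | $\le 4n^2/(d-1)+o(n^2)$ | $n^2$ |
| QC-QC, general process | $m$ slots | $\le 16n^2/m^2+o(n^2)$ | $n^2$ |

Each row uses its own block, which stays fixed as $n$ grows. All entries are derived analytically.

Section II fixes the notation and Sec. III discusses related work. Section IV reduces the asymptotic problem to a single block, Sec. V presents the hierarchy and the examples, and Sec. VI concludes. The longer proofs are in the appendices.

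## II. Preliminaries

### A. Quantum Fisher information

The QFI of a differentiable family of states is $J=\operatorname{Tr}(\rho L^2)$, where $L$ is Hermitian and $\dot\rho=(L\rho+\rho L)/2$. Suppose that the reduced state of a vector $\psi(t)$ is $\rho+t\dot\rho+O(t^2)$. Then $J=2\operatorname{Re}\langle\psi(0)|L|\psi'(0)\rangle$, and the Cauchy–Schwarz inequality gives the purification bound [9]
$$J\le4\|\psi'(0)\|^2. \tag{1}$$

### B. Process matrices and classes of strategies

Slot $k$ has a finite-dimensional input $A_k^I$ and output $A_k^O$. A strategy is a process matrix $W$ on the slots and a future system $F$ of unrestricted dimension. Given operations with joint Choi matrix $C$, it outputs the link product $C*W$. For operators on the same space, $P*X=\operatorname{Tr}(P^TX)$. For vectors, the link product is bilinear and satisfies $|u\rangle\langle v|*|w\rangle\langle w'|=|u*w\rangle\langle v*w'|$.

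We use the classes characterized in Sec. V of Ref. [4], with shortened names:

- **Par:** parallel circuits.
- **FO:** fixed-order circuits, in any order, and their mixtures.
- **CC:** QC-CCs, which choose the order classically and on the fly.
- **Sup:** coherent superpositions of fixed-order circuits.
- **PCC:** all $W$ with $\operatorname{Tr}_FW\in\operatorname{Tr}_F\mathsf{CC}$. This class contains CC, its purifications, and Sup.
- **QC:** QC-QCs.
- **Gen:** all process matrices.

A process in FO or CC is a sum $W=\sum_\ell W_\ell$ of positive terms, labelled by the order $\ell$ in which the slots are used. For the other classes we let $\ell$ take a single value. In every case, membership is a condition on the tuple $X=(X_\ell)_\ell$, where $X_\ell=\operatorname{Tr}_FW_\ell$. We write $\mathcal T$ for the compact convex set of allowed tuples and
$$\langle P,X\rangle=\sum_\ell P_\ell*X_\ell .$$
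Each class is closed under local unitaries and under tensor products on disjoint sets of slots, with the labels concatenated.

## III. Relation to the literature

Unbounded metrological advantages of indefinite order are known in two other regimes. Zhao, Yang and Chiribella [10] obtained one for an infinite-dimensional system. Hu *et al.* [11] obtained an unbounded saving of initial probe energy in a finite-sample regime, with a dimension that grows quadratically with the number of uses. Our separations concern the QFI itself at fixed dimension, with no restriction on probes or ancillas. Xu *et al.* [12] correct errors by switching the sensing channel with known auxiliary gates. That is a different comparison, since controlled known gates are available for free to the fixed-order circuits considered here.

For correlated noise probed in a fixed order, Ref. [13] expresses the QFI as a semidefinite program and Ref. [14] gives asymptotic upper bounds. Neither compares causal classes.

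Our examples borrow from other tasks. Chiribella [15] showed that the switch can exploit commutation relations to discriminate no-signalling channels. We also use the unitaries of Guérin *et al.* [16] and a variant of the classical process of Baumeler, Gilani and Rashid [17].

## IV. Comparing whole classes of processes asymptotically

### A. The metrological task

A block is an $m$-slot no-signalling channel whose Choi matrix $C_\theta$ is differentiable on an open interval. In particular, $\langle C_\theta,X\rangle=1$ for every process. In all our examples the block is a classical mixture of product channels, so it singles out no causal order.

Given $n$ independent blocks and a class $\mathsf W$, we want
$$J_n^{\mathsf W}=\sup_{W\in\mathsf W}J(C_\theta^{\otimes n}*W).$$
The supremum runs over processes on all $mn$ slots. A strategy may therefore interleave different blocks in any way its class allows.

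### B. Reduction to a single block

Fix $\theta$ and choose matrices $K,\dot K$ such that
$$C=KK^\dagger,\qquad \dot C=\dot KK^\dagger+K\dot K^\dagger, \tag{2}$$
with $K$ of full column rank. Such matrices exist. If $\Pi$ projects onto the support of $C$, positivity of $C_\theta$ forces $(1-\Pi)\dot C(1-\Pi)=0$, so $\dot K=(1-\Pi/2)\dot CK(K^\dagger K)^{-1}$ works.

For a Hermitian matrix $h$, put
$$K_h=\dot K-iKh,\qquad \Omega(h)=K_hK_h^\dagger,\qquad B(h)=\tfrac i2\big(K_hK^\dagger-KK_h^\dagger\big).$$
Then $B(h)=B(0)+KhK^\dagger$ and $K_hK^\dagger=\dot C/2-iB(h)$.

We allow one matrix $h_\ell$ per label. Thus $h$ may depend on the order when the order is classical, but not when it is coherent. This lets us treat CC exactly, where Ref. [4] bounds it by PCC. With $\mathcal T$ the set of tuples on one block, define
$$b(h)=\max_{X\in\mathcal T}|\langle B(h),X\rangle|,\qquad a(h)=\max_{X\in\mathcal T}\langle\Omega(h),X\rangle,$$
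$$b_{\mathsf W}=\min_hb(h),\qquad a_{\mathsf W}=\inf_{h:\,b(h)=0}a(h).$$
The minimum is attained, since it is the distance to a finite-dimensional subspace in a seminorm.

**Theorem 1.** *For each of the seven classes and every block:*

*(a)* $4b_{\mathsf W}^2n^2\le J_n^{\mathsf W}\le4b_{\mathsf W}^2n^2+O(n^{3/2})$.

*(b) If $b_{\mathsf W}=0$, then $J_n^{\mathsf W}\le4a_{\mathsf W}n$ and $J_n^{\mathsf W}/n\to4a_{\mathsf W}$.*

*More explicitly, for every $h$ and every factorization (2), of full column rank or not,*
$$\sqrt{J_n^{\mathsf W}}\le2n\,b(h)+22\sqrt{n\,a(h)},\qquad\text{and}\qquad J_n^{\mathsf W}\le4n\,a(h)\ \text{ if } b(h)=0. \tag{3}$$

The proof is in Appendix A. For the upper bounds, we continue a purification of the output to complex parameter values and bound its growth block by block. The lower bound in (a) uses one control qubit, which selects between two processes that the environment cannot tell apart.

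## V. Results

### A. General hierarchy

Theorem 1 and the inclusions between the classes give
$$b_{\mathsf{Par}}\le b_{\mathsf{FO}}\le b_{\mathsf{CC}},\,b_{\mathsf{Sup}}\le b_{\mathsf{PCC}}\le b_{\mathsf{QC}}\le b_{\mathsf{Gen}}.$$
If $\dot C\ne0$, preparing $n$ Choi states already gives a QFI proportional to $n$. Every class therefore scales either as $n$ (the standard quantum limit) or as $n^2$ (Heisenberg scaling). The classes with indefinite order always share the same scaling.

**Corollary 2.** *If any process matrix attains Heisenberg scaling, then a causal superposition does.*

*Proof.* Expand $X\in\operatorname{Tr}_F\mathsf{Gen}$ in tensor products of identities and traceless Hermitian operators. The validity constraints [4] exclude every non-identity term that is traceless on the output of each slot on which it acts. Each remaining non-identity term $T$ therefore has a slot $k$ where it is traceless on the input and trivial on the output. Adding a small multiple of $T$ to the white-noise process gives a fixed-order process with $k$ last.

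Hence $\operatorname{Tr}_F\mathsf{Sup}$ and $\operatorname{Tr}_F\mathsf{Gen}$ have the same linear span. The condition $b(h)=0$ depends only on this span. ∎

### B. Examples

#### 1. Dephasing along a common random axis

Let $R(\theta)=e^{-i\theta\sigma_z/2}$. For a unit vector $\mathbf r$ and $0<p<1$, let $\mathcal D_{\mathbf r}$ be the dephasing channel with Kraus operators
$$E_0=\sqrt{1-p}\;\mathbb 1,\qquad E_1=\sqrt p\;\mathbf r\cdot\boldsymbol\sigma .$$
A block has two qubit slots. Slot 1 applies $R(\theta)$ and then $\mathcal D_{\mathbf r}$. Slot 2 applies $R(-\theta)$ and then $\mathcal D_{\mathbf r}$. The hidden axis $\mathbf r$ is uniformly random and is drawn afresh for each block.

Conjugating slot 2 by $\sigma_x$, which changes no QFI, makes the two marginal channels identical. Each is then $R(\theta)$ followed by depolarizing noise. For independent uses of that channel the Choi matrix has full rank, so $B(h)=0$ is solvable and even Gen has linear QFI.

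**Theorem 3.** *For this block and every $\theta$,*
$$J_n^{\mathsf{CC}}=O(n),\qquad\text{whereas quantum switches attain }J=\big(\tfrac{4p}3\big)^2n^2 .$$
*For complete dephasing, $p=1/2$, we have $J_n^{\mathsf{CC}}\le34n$ and $J_n^{\mathsf{Sup}}\ge4n^2/9$.*

The bounds on CC are proved in Appendix B1. Known rotations at the inputs reduce any $\theta$ to $\theta=0$, so we describe the switch strategy there.

Prepare a single control qubit in $|+\rangle$. For each block, send a fresh target $|0\rangle$ through a switch of its two slots, then discard the target. Each block multiplies the coherence of the control by
$$\kappa(\theta)=\mathbb E_{\mathbf r}\sum_{i,j}\langle\phi^-_{ij}|\phi^+_{ij}\rangle,$$
where
$$\phi^+_{ij}=E_jR(-\theta)E_iR(\theta)|0\rangle,\qquad \phi^-_{ij}=E_iR(\theta)E_jR(-\theta)|0\rangle .$$
The $E_i$ commute, so $\phi^+_{ij}=\phi^-_{ij}$ at $\theta=0$, and $\kappa(0)=1$. In either branch the target has $\langle\sigma_z\rangle=1$ at the first rotation and, on average, $1-4p/3$ at the second. Therefore
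$$\mathbb E_{\mathbf r}\sum_{i,j}\langle\phi^\pm_{ij}|\dot\phi^\pm_{ij}\rangle=\mp\tfrac{2ip}3,\qquad \kappa(\theta)=1-\tfrac{4ip}3\theta+O(\theta^2).$$
After $n$ blocks the coherence is $\kappa^n$, and the QFI of the control is $(4pn/3)^2$. Since $|\kappa|^n$ stays close to 1 for $|\theta|\ll n^{-1/2}$, the effect extends over many interference fringes.

The advantage remains large when the correlation is slightly imperfect. Suppose that with probability $\varepsilon$ the two axes are drawn independently. Concatenating the factorizations (2) of the two cases shows that $J_n^{\mathsf{CC}}=O(n)$ uniformly in $\varepsilon$. For the switch, $|\kappa(0)-1|\le2\varepsilon$ and $\kappa'(0)=-4ip/3+O(\varepsilon)$.

Now measure $\sigma_y$ on the control after every $g=\lfloor1/(10\varepsilon)\rfloor$ blocks, and reset it. Since $|\kappa(0)^{g-1}-1|\le1/5$, each measurement has Fisher information at least $(\partial_\theta\operatorname{Im}\kappa^g)^2\ge p^2g^2$ for small $\varepsilon$. The asymptotic gain over CC is thus a factor of order at least $1/\varepsilon$.

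#### 2. Rotations with a hidden sign

The remaining examples share one form. A block draws $\lambda$ from a finite set, and each slot applies an isometry that depends on $\lambda$. Some slots carry a probe qubit, which they return unchanged, except that one slot $k_\lambda$ rotates it by $R(c_\lambda\theta)$ with $c_\lambda=\pm1$. Nothing else depends on $\theta$.

For a process on one block, let $\rho_\lambda$ be the state of the probe entering slot $k_\lambda$ when the other slots apply their isometries. Define
$$\delta_{\mathsf W}=\max_{X\in\mathcal T}\big|\mathbb E_\lambda\,c_\lambda\operatorname{Tr}(\sigma_z\rho_\lambda)\big| .$$
This measures how well the class can deliver the sign to the slot that needs it.

**Lemma 4.** *For every $\theta$, $\sqrt{J_n^{\mathsf W}}\le\min\{n,\ \delta_{\mathsf W}n+11\sqrt n\}$. If $\delta_{\mathsf W}=0$, then $J_n^{\mathsf W}\le n$. If $\delta_{\mathsf W}=1$, then $J_n^{\mathsf W}=n^2$.*

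The proof is in Appendix B2. As a first application, let slot 1 emit a uniform bit $x$, and let slot 2 apply $R((-1)^x\theta)$. Then $\delta_{\mathsf{Par}}=0$ and $\delta_{\mathsf{FO}}=1$, which gives the first row of the table.

#### 3. Quantum control versus causal superposition

Let $s,t$ be uniform in $\{1,\dots,d-1\}$. Let $f,g:\mathbb Z_d\to\{\pm1\}$ be uniform subject to $f(0)=g(0)=1$, with all four choices independent. Slots 1 and 2 apply the unitaries [16]
$$U_1|j\rangle=f(j)|j+s\rangle,\qquad U_2|j\rangle=g(j)|j+t\rangle .$$
Slot 3 applies $R(c\theta)$ to a qubit, with $c=f(t)g(s)$.

**Theorem 5.** *For this block and every $\theta$,*
$$J_n^{\mathsf{QC}}=J_n^{\mathsf{Gen}}=n^2,\qquad J_n^{\mathsf{CC}},\,J_n^{\mathsf{Sup}}\le J_n^{\mathsf{PCC}}\le\Big(\frac{2n}{\sqrt{d-1}}+11\sqrt n\Big)^2 .$$

We have $U_2U_1|0\rangle=g(s)|s+t\rangle$ and $U_1U_2|0\rangle=f(t)|s+t\rangle$. A switch of slots 1 and 2 therefore leaves its control in $(|0\rangle+c|1\rangle)/\sqrt2$. Applying a Hadamard gate and sending the control into slot 3 gives a QC-QC, so $\delta_{\mathsf{QC}}=1$. Appendix B3 shows that $\delta_{\mathsf{PCC}}\le2/\sqrt{d-1}$, and Lemma 4 completes the proof.

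The QC-QC used here is the modified switch that Ref. [4] notes to lie outside Sup. Its advantage comes from using the interference of two orders before the process has ended.

#### 4. General processes versus quantum control

Each of $m$ slots carries a probe qubit, and slot $k$ also emits an independent uniform bit $x_k$. One uniformly chosen slot $k$ rotates its probe, with sign $(-1)^{\omega_k(x)}$, where
$$\omega_k(x)=\sum_{\substack{i<j\\ i,j\ne k}}x_ix_j+\sum_{i<k}x_i\pmod 2 . \tag{4}$$
Up to its linear terms, this is the function of Ref. [17].

**Theorem 6.** *For this block and every $\theta$,*
$$J_n^{\mathsf{Gen}}=n^2,\qquad J_n^{\mathsf{QC}}\le\Big(\frac{4n}m+11\sqrt n\Big)^2 .$$

This follows from Lemma 4 and Appendix B4, where we show that $\delta_{\mathsf{Gen}}=1$ and $\delta_{\mathsf{QC}}\le4/m$.

The ratios of Heisenberg coefficients in Theorems 5 and 6 are at least $(d-1)/4$ and $m^2/16$. By Corollary 2, no fixed block can make either ratio infinite.

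## VI. Conclusions

The asymptotic equivalence of all causal classes depends on the independence of the noise. With classical correlations between pairs of qubit channels, the quantum switch can reach Heisenberg scaling where no QC-CC can. By Theorem 1, this is the largest separation in scaling that a fixed block allows. QC-QCs and general processes cannot improve the scaling further, but each can improve its coefficient by an arbitrarily large factor.

These results concern local estimation with independent blocks. It remains open whether a comparable formula holds for correlations that decay without a block structure, and whether the gap between QC and Gen can be unbounded at a fixed number of slots per block.

## Appendix A: Proof of Theorem 1

### 1. A product bound

Let $P=(P_\ell)$ be positive semidefinite operators on one block, and let $\nu=\max_{X\in\mathcal T}\langle P,X\rangle$. We claim that every $mn$-slot tuple $Y$ of the same class satisfies
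$$\sum_\ell(P_{\ell_1}\otimes\cdots\otimes P_{\ell_n})*Y_\ell\le\nu^n, \tag{A1}$$
where $\ell_i$ is the label induced on block $i$.

We take tensor products of dual solutions, a technique familiar from quantum games [18]. The dual programs and their strong duality are established in Appendix B2 of Ref. [4]. That derivation applies to any Hermitian objective, including one that depends on the label.

*FO, Sup, CC, PCC and QC.* A dual solution is a family of Hermitian operators $S_\eta$ indexed by histories $\eta$. A history is a set of slots for QC and a sequence of distinct slots for CC and PCC. For FO and Sup there is one family per order, indexed by the prefixes of that order. The constraints are
$$S_\emptyset=\nu,\qquad \operatorname{Tr}_{A_k^O}S_{\eta k}\le S_\eta\otimes\mathbb 1^{A_k^I},$$
where $\eta k$ extends $\eta$ by slot $k$, and $S_\eta$ equals the corresponding $P_\ell$ when $\eta$ is complete. Downward induction shows that every $S_\eta\ge0$.

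For a history $\eta$ of all $mn$ slots, set $\widehat S_\eta=\bigotimes_iS_{\eta_i}$, where $\eta_i$ is its restriction to block $i$. For FO and Sup, do this separately for each global order. Adding a slot changes one factor, and the other factors are positive. Hence $\widehat S$ satisfies the same constraints, with $\widehat S_\emptyset=\nu^n$. Weak duality gives (A1).

*Par.* The dual constraint is $\operatorname{Tr}_{\rm out}P\le\nu\mathbb 1$, which is preserved by tensor products.

*Gen.* The dual gives $P\le\nu S$ for the Choi matrix $S$ of a no-signalling channel. Then $P^{\otimes n}\le\nu^nS^{\otimes n}$, and $S^{\otimes n}$ is again no-signalling, so $S^{\otimes n}*Y=1$.

### 2. Upper bounds

Take a strategy $W=\sum_\ell W_\ell$ and purify each $W_\ell$ to a vector $w_\ell$. For complex $z=x+iy$, define the vector-valued polynomial
$$\psi(z)=\bigoplus_\ell\Big[\bigotimes_{i=1}^n\big(K+zK_{h_{\ell_i}}\big)\Big]*w_\ell .$$
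The column indices, the label and the purifying systems form the environment. Direct expansion gives
$$(K+zK_h)(K+zK_h)^\dagger=C+x\dot C+2yB(h)+|z|^2\Omega(h). \tag{A2}$$
For real $z$, the reduced state of $\psi(z)$ thus agrees to first order with the true output, so Eq. (1) applies.

The operator (A2) is positive, and $\langle C,X\rangle=1$, $\langle\dot C,X\rangle=0$ for all $X\in\mathcal T$. By (A1),
$$\|\psi(z)\|^2\le\big(1+2b(h)|y|+a(h)|z|^2\big)^n. \tag{A3}$$

If $b(h)=0$, averaging over the circle $|z|=\epsilon$ gives $1+\epsilon^2\|\psi'(0)\|^2\le(1+a(h)\epsilon^2)^n$. Letting $\epsilon\to0$ proves the second bound in (3).

For the first bound we adapt the interpolation proof of Bernstein's inequality [19]. Put $\tau=nb(h)$ and $\sigma=na(h)$. If $\sigma=0$, replace it by a positive number and let that number tend to zero at the end. For any unit vector $\Phi$, the polynomial $F(z)=\langle\Phi|\psi(z)\rangle$ obeys
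$$|F(z)|\le e^{\tau|y|+\sigma|z|^2/2}.$$
Let $\Lambda=\sigma^{-1/2}$. Choose $T\in[\tau,\tau+\pi\sqrt\sigma]$ such that $T\Lambda/\pi$ is a positive integer. Integrate $F(z)/(z^2\cos Tz)$ around the square $\max(|x|,|y|)=\Lambda$.

On the square, $|F|\le e^{1+T|y|}$ and $|\cos Tz|\ge0.499\,e^{T|y|}$. The integral divided by $2\pi$ therefore has modulus at most
$$\frac{8\Lambda}{2\pi}\cdot\frac{e}{0.499\,\Lambda^2}<7\sqrt\sigma .$$

The residue at zero is $F'(0)$. The other $2T\Lambda/\pi$ poles inside the square lie at $x_k=(k+\frac12)\pi/T$, with residues of modulus $|F(x_k)|/(Tx_k^2)$. At these points $\sigma x_k^2\le1$, so $|F(x_k)|\le1+0.65\,\sigma x_k^2$. Since $\sum_{k\in\mathbb Z}1/(Tx_k^2)=T$, these residues contribute at most $T+0.42\sqrt\sigma$.

Altogether $|F'(0)|\le\tau+11\sqrt\sigma$. Maximizing over $\Phi$ and using (1) proves (3), and with it the upper bounds in (a) and (b). The rank of $K$ was not used.

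### 3. Attaining the Heisenberg coefficient

Adding $t\mathbb 1$ to every $h_\ell$ shifts $\langle B(h),X\rangle$ by $t$. Hence
$$2b_{\mathsf W}=\min_h\max_{X^\pm\in\mathcal T}\langle B(h),X^+-X^-\rangle .$$
The objective is affine in each argument and $\mathcal T$ is compact and convex, so the minimax theorem applies. It gives $X^\pm\in\mathcal T$ such that
$$\langle B(0),X^+-X^-\rangle=2b_{\mathsf W},\qquad \langle KhK^\dagger,X^+-X^-\rangle=0\ \text{ for all }h.$$

Purify $X_\ell^\pm$ to $w_\ell^\pm$, and let $K_j$ be the columns of $K$. The second condition says that, for each $\ell$, the families $(K_j*w^+_\ell)_j$ and $(K_j*w_\ell^-)_j$ have the same Gram matrix. After a unitary on the purifying system, we may assume that $K_j*w_\ell^+=K_j*w_\ell^-$ for all $j$.

Consider the strategy whose term with label $(\ell_1,\dots,\ell_n)$ is the rank-one operator of the vector
$$\frac1{\sqrt2}\Big(|0\rangle\otimes\bigotimes_iw^+_{\ell_i}+|1\rangle\otimes\bigotimes_iw^-_{\ell_i}\Big). \tag{A4}$$
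The control qubit belongs to $F$. The tuple of this strategy is $\frac12[(X^+)^{\otimes n}+(X^-)^{\otimes n}]$, so it lies in $\mathsf W$.

The coherence of the control is multiplied by $\kappa^n$, where $\kappa=\sum_\ell\operatorname{Tr}\big(C_\theta*|w^+_\ell\rangle\langle w_\ell^-|\big)$. At the chosen $\theta$ we have $\kappa=1$ and
$$\dot\kappa=\langle\dot KK^\dagger,X^+\rangle+\overline{\langle\dot KK^\dagger,X^-\rangle}=-2ib_{\mathsf W}.$$
The QFI of the control is therefore $4b_{\mathsf W}^2n^2$, which proves (a).

### 4. Attaining the linear coefficient

We use the following theorem of Zhou and Jiang [6]. Let a channel have linearly independent Kraus operators $L_j$. For Hermitian $H$, set
$$L_j'=\dot L_j-i\sum_kH_{kj}L_k,\qquad \alpha=\sum_jL_j'^\dagger L_j',\qquad \beta=i\sum_jL_j^\dagger L_j' .$$
If $\beta=0$ is solvable, then the optimal ancilla-assisted parallel QFI of $n$ uses, divided by $n$, tends to $4\min_{H:\beta=0}\|\alpha\|$.

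By the minimax theorem there is $X^1\in\mathcal T$ with $\inf_{h:\,b(h)=0}\langle\Omega(h),X^1\rangle=a_{\mathsf W}$. Complete it to a finite list $X^1,\dots,X^q$ in $\mathcal T$ that has the same span as $\mathcal T$ and includes a white-noise tuple with all entries positive definite. Purify $X^t_\ell$ to $w^t_\ell$.

Let a $q$-level input select the process applied to the block. This defines a channel with Kraus operators
$$L_{\ell,j}=\sum_t|t\rangle\langle t|\otimes(K_j*w^t_\ell)\otimes|\ell\rangle .$$
They are linearly independent because of the white-noise tuple. Replacing $K_j$ by $\dot K_j$ gives Kraus derivatives that reproduce the channel to first order, which is all that the QFI depends on.

Entries of $H$ between different labels leave $\beta$ unchanged and only add a positive term to $\alpha$. We may thus take $H=\bigoplus_\ell h_\ell$. Then $\alpha$ and $\beta$ are diagonal, with entries $\langle\Omega(h),X^t\rangle$ and $\langle B(h),X^t\rangle$. It follows that $\beta=0$ exactly when $b(h)=0$, and in that case $\|\alpha\|\ge a_{\mathsf W}$.

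Finally, any parallel use of this channel is a strategy in $\mathsf W$, because its tuple is a mixture of tensor products of the $X^t$. This proves (b). ∎

## Appendix B: Derivations for the examples

### 1. The causal bound in Theorem 3

Work at $\theta=0$. Write $|ij\rangle$ for the Choi vector of $\sigma_i\otimes\sigma_j$, with $i,j\in\{0,x,y,z\}$ and $\sigma_0=\mathbb 1$. We use
$$\mathbb E[r_ir_j]=\tfrac13\delta_{ij},\qquad \mathbb E[r_ir_jr_kr_l]=\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$
The coefficient matrix of $C$ in this basis then has the following nonzero eigenvalues:

- $(1-p)^2$ on $|00\rangle$;
- $p(1-p)/3$ on each $|i0\rangle$ and $|0i\rangle$ with $i\neq0$;
- $p^2/3$ on $|xx\rangle+|yy\rangle+|zz\rangle$;
- $2p^2/15$ on the symmetric traceless combinations of the $|ij\rangle$ with $i,j\ne0$.

Take $\dot K=-iGK$, where $G$ multiplies Kraus operators on the right by $(\sigma_z\otimes\mathbb 1-\mathbb 1\otimes\sigma_z)/2$. Then $B(h)=\frac12\{G,C\}+M$, where $M=KhK^\dagger$ can be any Hermitian operator on the support of $C$.

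*Cancelling $B$.* Tracing out the output of a slot maps $|i\rangle\langle j|$ to $\sigma_j\sigma_i$, up to a transposition that we suppress. An operator vanishes on all processes of order $1\prec2$ if its trace over $A_2^O$ has the form $D\otimes\mathbb 1$ with $\operatorname{Tr}_{A_1^O}D=0$.

Let $|u\rangle=|xx\rangle-|yy\rangle$ and $|v\rangle=|xy\rangle+|yx\rangle$. For each operator below, the trace over $A_2^O$ has the form $Z\otimes\sigma_z+D\otimes\mathbb 1$.

| Operator | $Z$ | $\operatorname{Tr}_{A_1^O}D$ |
|---|---|---|
| $\frac12\{G,C\}$ | $-\frac{1-p}2\lvert0\rangle\langle0\rvert-\frac p6\sum_{i\ne0}\lvert i\rangle\langle i\rvert$ | $\frac12\sigma_z$ |
| $M_1=\lvert0z\rangle\langle00\rvert+\text{h.c.}$ | $2\lvert0\rangle\langle0\rvert$ | $0$ |
| $M_2=\lvert zz\rangle\langle z0\rvert+\text{h.c.}$ | $2\lvert z\rangle\langle z\rvert$ | $0$ |
| $M_3=i\lvert u\rangle\langle v\rvert+\text{h.c.}$ | $2\lvert x\rangle\langle x\rvert+2\lvert y\rangle\langle y\rvert$ | $4\sigma_z$ |
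| $M_4=\lvert z0\rangle\langle00\rvert+\text{h.c.}$ | $0$ | $2\sigma_z$ |

All four $M_j$ lie in the support of $C$. Both columns cancel for
$$M=\frac{1-p}4M_1+\frac p{12}(M_2+M_3)-\Big(\frac14+\frac p6\Big)M_4 .$$
This defines $h_{12}$. Exchanging the slots fixes $C$ and reverses the sign of $G$, so minus the exchanged $M$ defines a suitable $h_{21}$.

On a two-slot block, each entry of a CC tuple is proportional to a process of the corresponding fixed order. Hence $b(h)=0$ for CC. Equation (3) gives $J_n^{\mathsf{CC}}\le4n\,a(h)$, a bound that covers all QC-CCs on the $2n$ slots.

*The constant at $p=1/2$.* The triangle inequality, applied to $K_h=-i(GK+Kh)$, gives
$$\sqrt{\Omega(h)*X}\le\sqrt{GCG*X}+\sqrt{MC^+M*X}$$
for every normalized process $X$, where $C^+$ is the pseudoinverse. The first term is at most 1, because each of the two terms of $G$ is one half of a local unitary.

The eigenvalues above give
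$$MC^+M=4|\mu_1\rangle\langle\mu_1|+12|\mu_2\rangle\langle\mu_2|+\tfrac3{16}|00\rangle\langle00|+\tfrac1{24}|z0\rangle\langle z0|+\tfrac5{48}\big(|u\rangle\langle u|+|v\rangle\langle v|\big),$$
where $|\mu_1\rangle=\frac18|0z\rangle-\frac13|z0\rangle$ and $|\mu_2\rangle=\frac1{24}|zz\rangle-\frac13|00\rangle$.

Each $|ij\rangle\langle ij|*X$ equals 1. By the triangle inequality, $|\mu\rangle\langle\mu|*X$ is therefore at most the squared $\ell_1$ norm of the coefficients of $\mu$. This gives
$$MC^+M*X\le\tfrac{121}{144}+\tfrac{27}{16}+\tfrac3{16}+\tfrac1{24}+\tfrac56<1.9^2 .$$
The same bound holds for the other order, so $4a(h)\le4(2.9)^2<34$. ∎

### 2. Proof of Lemma 4

Let $V_\lambda$ be the product isometry of the block. Take the columns of $K$ to be the Choi vectors of $\sqrt{\Pr(\lambda)}\,V_\lambda$, and let $\dot K$ be their derivatives. Differentiation inserts $-ic_\lambda\sigma_z/2$ on the probe of slot $k_\lambda$. Hence
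$$\langle B(0),X\rangle=\tfrac12\mathbb E_\lambda\,c_\lambda\operatorname{Tr}(\sigma_z\rho_\lambda),\qquad \langle\Omega(0),X\rangle=\tfrac14 .$$
Equation (3) with $h=0$ gives $\sqrt{J_n^{\mathsf W}}\le\delta_{\mathsf W}n+11\sqrt n$, and $J_n^{\mathsf W}\le n$ if $\delta_{\mathsf W}=0$. Moreover, $\psi'(0)$ is a sum of $n$ vectors of norm $1/2$, so $J_n^{\mathsf W}\le n^2$.

Now let $\delta_{\mathsf W}=1$. After conjugating all probes by $\sigma_x$ if necessary, some purified process $w^+$ has $c_\lambda\operatorname{Tr}(\sigma_z\rho_\lambda)=1$ for all $\lambda$. The probe is then an eigenvector of the rotation, so
$$V_\lambda(\theta)*w^+=e^{-i\theta/2}\,V_\lambda(0)*w^+ .$$
Obtain $w^-$ from $w^+$ by applying $\sigma_x$ to every probe before and after its slot. Then $V_\lambda(\theta)*w^-=V_\lambda(-\theta)*w^+$. The strategy (A4) thus has $\kappa=e^{-i\theta}$ exactly, and its QFI is $n^2$. ∎

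### 3. The bound on PCC in Theorem 5

Since $\delta$ depends only on $\operatorname{Tr}_FW$, it suffices to consider a QC-CC circuit [5]. Replace slot 3 by a $\sigma_z$ measurement. We bound the correlation of its outcome with $c=f(t)g(s)$ by the hybrid argument of Ref. [20].

The first slot and its input state are chosen independently of $(s,t,f,g)$, so we may condition on that choice. If slot 3 is first, the correlation is zero.

Suppose that slot 1 is first. Let $\varphi$ be a purification of its input together with the circuit's memory, and let $q_j$ be the weight of $\varphi$ on the input $|j\rangle$. The mean outcome is $\langle\varphi|U_1^\dagger OU_1|\varphi\rangle$, where $\|O\|\le1$ and $O$ depends only on $(t,g)$.

Flipping $f(t)$ reverses $c$. It changes $U_1\varphi$ by a vector of norm $2\sqrt{q_t}$, and hence the mean outcome by at most $4\sqrt{q_t}$. Averaging first over $f(t)$ and then over the other variables bounds the correlation by
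$$2\,\mathbb E_t\sqrt{q_t}\le\frac2{\sqrt{d-1}} .$$
If slot 2 is first, the same argument applies to $g(s)$. ∎

### 4. The two bounds in Theorem 6

*A general process with $\delta=1$.* Consider the operator
$$X=\sum_x|x\rangle\langle x|\otimes|\omega(x)\rangle\langle\omega(x)|\otimes\mathbb 1$$
on the emitted bits, the probe inputs and the probe outputs. Since $\omega_k$ does not depend on $x_k$, it supplies $|\omega_k(x)\rangle$ to slot $k$. It remains to check that $X$ is a valid process.

We first show that for $x\ne y$, some $k$ in $D=\{k:x_k\ne y_k\}$ satisfies $\omega_k(x)=\omega_k(y)$. Work modulo 2, and put
$$L=\sum_ix_i,\qquad Q(x)=\sum_{i<j}x_ix_j,\qquad \Delta=Q(x)+Q(y).$$
Let $\Delta_k=\omega_k(x)+\omega_k(y)$, and let $n_k$ count the elements of $D$ below $k$. The quadratic part of (4) equals $Q(x)+x_k(L+1)$.

- If $|D|$ is even, then $\Delta_k=\Delta+L+1+n_k$ for $k\in D$. This takes both values on $D$.
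- If $|D|$ is odd, then $\Delta_k=\Delta+x_k+L+n_k$ for $k\in D$, and $\Delta=\binom{|D|}2+L+\sum_{k\in D}x_k$. Hence $\sum_{k\in D}\Delta_k=0$. The sum has an odd number of terms, so one of them vanishes.

Consequently, for any local functions $\phi_k:\{0,1\}\to\{0,1\}$, the system $x_k=\phi_k(\omega_k(x))$ has at most one solution. For uniformly random $\phi_k$ the expected number of solutions is one, so there is always exactly one (compare Ref. [21]). Local channels act in $X$ as stochastic maps, which are mixtures of such functions. Thus $X$ is normalized on all product channels and is a valid process.

*QC-QCs have $\delta\le4/m$.* A QC-QC is specified [5] by positive operators $W_{(\mathcal K,k)}$ on the slots in $\mathcal K$ and the input of a slot $k\notin\mathcal K$. They satisfy $\sum_k\operatorname{Tr}W_{(\emptyset,k)}=1$ and, for every nonempty proper subset $\mathcal K$,
$$\sum_{k\notin\mathcal K}\operatorname{Tr}_{A_k^I}W_{(\mathcal K,k)}=\sum_{k\in\mathcal K}W_{(\mathcal K\setminus k,k)}\otimes\mathbb 1^{A_k^O}.$$
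For the full set of slots, the right-hand side is the process $X$.

Contract $W_{(\mathcal K,k)}$ with the operations that emit $x_j$ and return the probe, for $j\in\mathcal K$. The result is a positive qubit operator $\rho_{\mathcal K,k}(x_{\mathcal K})$. The constraints say that the traces of these operators form a unit flow along the edges $\mathcal K\to\mathcal K\cup\{k\}$. In particular, they sum to one at each fixed $|\mathcal K|$.

If the operation in slot $k$ is replaced by an arbitrary linear map, the flow is still conserved except along the edges that add $k$. The state entering slot $k$ is therefore $\sum_{\mathcal K\not\ni k}\rho_{\mathcal K,k}(x_{\mathcal K})$. The quantity maximized in $\delta_{\mathsf{QC}}$ is thus at most
$$\frac1m\sum_{\mathcal K,\;k\notin\mathcal K}\mathbb E_x\Big[\operatorname{Tr}\rho_{\mathcal K,k}(x_{\mathcal K})\;\Big|\mathbb E\big[(-1)^{\omega_k}\,\big|\,x_{\mathcal K}\big]\Big|\Big].$$

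Given $x_{\mathcal K}$, the function $\omega_k$ is quadratic in $j=m-1-|\mathcal K|$ free bits. Its bilinear form has zero diagonal and all other entries equal to one, so it has rank $2\lfloor j/2\rfloor$ over $\mathbb F_2$. The squared bias of a quadratic function is at most the probability that a uniform vector lies in the kernel of this form. The conditional bias is therefore at most $2^{-\lfloor j/2\rfloor}$.

Summing over $|\mathcal K|$ gives
$$\delta_{\mathsf{QC}}\le\frac1m\sum_{j\ge0}2^{-\lfloor j/2\rfloor}=\frac4m .\qquad∎$$
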